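\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\dv}{div}

\title{On the sharp threshold for cold start Metropolis sampling\\ of the spiked tensor posterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the signal strength $\lambda$ at which a random walk Metropolis chain, started at a random point and targeting the Bayesian posterior, finds the signal in the spiked tensor model of any order $p\ge3$ in dimension $n$. For steps of length $n^{-1/2}$ and $\lambda=n^\alpha$, the critical exponent is $\alpha=(p-2)/2$. Above it, $O(n)$ iterations suffice. For $0<\alpha<(p-2)/2$ the chain stays uncorrelated with the signal for a stretched exponential time, although spectral methods succeed once $\alpha>(p-2)/4$. The lower bound allows adaptive and non-local proposals, provided the steps are not much shorter than $n^{-1/2}$, and it applies to pCN with a Gaussian prior. The proof removes the signal by a change of variables and bounds the cost of doing so by the number of accepted moves.
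\end{abstract}

\section{Introduction}

Most rigorous evidence that Markov chain Monte Carlo (MCMC) can fail in high-dimensional inference comes from bottlenecks. One finds an uninformative region whose boundary has very little posterior mass, and concludes that a chain started from the posterior conditioned on that region stays there for a long time \cite{Jer92,BGJ20,BWZ20,BEH22,BMNW23}. This produces a bad starting point, which depends on the data. It does not tell us what happens to a chain started from a draw of the prior. In a rugged landscape that distribution is exponentially far from any local equilibrium, and the chain may never see the bottleneck.

The standard test case is the spiked tensor model \cite{RM14}, in which a unit vector $\theta_0\in\R^n$ is observed through a noisy tensor of order $p\ge3$ at signal-to-noise ratio $\lambda$. Spectral methods recover $\theta_0$ for $\lambda\gg n^{(p-2)/4}$ \cite{RM14,HSS15}. Ben Arous, Gheissari and Jagannath \cite{BGJ20} proved that randomly started Langevin dynamics succeed for $\lambda\gg n^{(p-2)/2}$, and conjectured that they fail below this value. Bandeira, Maillard, Nickl and Wang \cite[Section 2]{BMNW23} considered chains whose target is the posterior itself, and stated two open problems. The first is to analyse such `Bayes-optimal' chains in the range
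\begin{equation}\label{window}
n^{(p-2)/4}\ll\lambda\ll n^{(p-2)/2},
\end{equation}
where the problem is tractable and their bottleneck argument no longer applies. The second is to prove lower bounds for general, rather than worst-case, initialisations. Das and Schramm \cite{DS26a,DS26b} recently showed that annealing combined with ergodic averaging reaches the spectral threshold. They record that failure of plain chains from a uniform start is still open.

In this article we solve both problems for random walk Metropolis chains at the step size $n^{-1/2}$ and above, with the sharp exponent and for every $p\ge3$. Such a chain fails from all but a tiny fraction of starting points throughout \eqref{window}. At step size $n^{-1/2}$ it succeeds in linear time as soon as $\lambda$ is polynomially larger than $n^{(p-2)/2}$. The lower bound rests on three facts.
\begin{itemize}
\item[$(i)$] Near the equator $\theta_0^\perp$, and away from critical points of the noise, a small diffeomorphism transforms the planted energy \emph{exactly} into the pure noise energy. It preserves acceptance probabilities at every temperature, and distorts only the proposals.
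\item[$(ii)$] The statistical cost of this distortion is of order $\lambda^2n^{1-p}$ per \emph{accepted} move.
\item[$(iii)$] At low temperature an accepted move typically gains a definite amount of energy. The chain therefore accepts only about $n$ moves, however long it runs, and it freezes before it reaches a critical point.
\end{itemize}
The total cost is about $\lambda^2n^{2-p}$. When this is small, the chain behaves like one that has never seen the signal.

Lower bounds from natural starting points are known in a few other settings. For planted cliques they were proved for the empty initial state in \cite{CMZ23,GJX23}. For tensor power iteration, \cite{WZ24} gives a sharp analysis over polynomially many steps, and \cite{LSTZ25} studies greedy local search for sparse tensors. The idea of comparing planted with unplanted dynamics appears in \cite{GJX23,DS26b}. The change of variables in $(i)$ is a version of the deformation argument of Morse theory and of Moser's trick \cite{Mos65}. Our proof of recovery adapts the hierarchy of observables of \cite{BGJ20}, with a drift computation of the kind used for the transient phase of Metropolis chains in \cite{CRR05}.

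Our method needs a low temperature, which the posterior provides, and a lower bound on the step size. It does not treat gradient proposals or diffusions. In particular, we do not prove the conjecture of \cite{BGJ20} for Langevin dynamics at fixed temperature.

\section{The spiked tensor model: where the bottleneck argument stops}

We write $\Sp$ for the unit sphere of $\R^n$, $|\cdot|$ for the Euclidean norm, and $\nabla$, $\dv$, $\Delta$ for the gradient, divergence and Laplacian on $\Sp$.

\begin{definition}[Spiked tensor model]
Fix $p\ge3$. Let $\theta_0$ be uniform on $\Sp$, and let $Z\in(\R^n)^{\otimes p}$ be independent of $\theta_0$ with i.i.d.\ $\mathcal N(0,1)$ entries. We observe $Y=\lambda\sqrt n\,\theta_0^{\otimes p}+Z$, where $\lambda\ge0$. Put
\[
m(x)=\ip{x}{\theta_0},\qquad h(x)=n^{-1/2}\ip{Z}{x^{\otimes p}},\qquad
F(x)=n^{-1/2}\ip{Y}{x^{\otimes p}}=h(x)+\lambda m(x)^p .
\]
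The Gibbs measure at inverse temperature $\beta$ has density proportional to $e^{\beta nF}$ on $\Sp$. For $\beta=\lambda$ it is the posterior distribution of $\theta_0$.
\end{definition}

The prior mass outside the band $\{|m|\le r\}$ is about $e^{-nr^2/2}$. Inside the band, the signal changes the exponent $\beta nF$ by up to $\beta n\lambda r^p$. The bottleneck argument of \cite{BGJ20,BMNW23} needs the first effect to dominate for some $r\gg n^{-1/2}$, which means $\beta\lambda\ll n^{(p-2)/2}$. For $\beta=\lambda$ it stops at the lower end of \eqref{window}. Beyond that point the signal multiplies the posterior density by unbounded factors, even in the band $|m|\lesssim n^{-1/2}$.

The \emph{gradient} of the signal in that band is of order $\lambda n^{-(p-1)/2}$. This is $o(n^{-1/2})$ throughout \eqref{window}, while $|\nabla h|$ is typically of order one. So the signal hardly moves the level sets of the energy, and we will compare level sets instead of measures.

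\section{Main results for Metropolis chains with a cold start}

\subsection{Hardness and recovery}

For $\kappa\ge0$ let $q_\kappa(x,y)\propto e^{\kappa\ip xy}$ be the von Mises--Fisher density on $\Sp$ centred at $x$. A draw from it lies at distance of order
\[
\sigma=\sigma(\kappa)=\sqrt{n/(n+\kappa)}\in(0,1]
\]
from $x$, and we call $\sigma$ the \emph{step size}. The case $\kappa=0$ is an independent draw from the prior. Given $x_0\in\Sp$, the Metropolis chain with energy $F$ evolves as follows for $t\ge1$.
\begin{enumerate}
\item \textsc{Proposal:} draw $y_t\sim q_{\kappa_t}(x_{t-1},\cdot)$.
\item \textsc{Accept-reject:} set $x_t=y_t$ with probability $\min\{1,e^{\beta_tn(F(y_t)-F(x_{t-1}))}\}$, and $x_t=x_{t-1}$ otherwise.
\end{enumerate}
For $\beta_t=\infty$ this means that we accept if and only if $F(y_t)\ge F(x_{t-1})$. The following assumption involves a parameter $L$, which will be the logarithm of the running time.

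\begin{assumption}\label{ass}
\textbf{i)} The starting point $x_0$ is independent of $(\theta_0,Z)$.

\textbf{ii)} The parameters $(\kappa_t,\beta_t)$ are functions of the earlier accept-reject decisions and of a random seed that is independent of everything else.

\textbf{iii)} For all $t$ we have $\sigma(\kappa_t)\ge 1/(L\sqrt n)$ and $\beta_t\in[L^{30},\infty]$.
\end{assumption}

There is no upper bound on the step size, and the temperature may vary along the run.

\begin{theorem}\label{hard}
For each $p\ge3$ there is $c>0$ such that the following holds for all large $n$. Let $\log n\le L\le n^{1/100}$, let the chain satisfy Assumption~\ref{ass}, and suppose that
\[
\lambda\le n^{(p-2)/2}L^{-p-40}.
\]
Then, under the joint law of the data and the chain,
\[
\Pr\Big(\max_{0\le t\le e^L}|\ip{x_t}{\theta_0}|>L/\sqrt n\Big)\le e^{-cL^2}.
\]
\end{theorem}

The exponent $(p-2)/2$ cannot be improved.

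\begin{theorem}\label{easy}
Fix $p\ge3$, $\ell,\eta>0$ and $\varepsilon\in(0,1)$. Let $\kappa_t=n^2/\ell^2$, so that $\sigma\sim\ell/\sqrt n$, and let $\beta_t=\lambda\ge n^{(p-2)/2+\eta}$. Let $x_0$ be uniform on $\Sp$, conditioned on $\ip{x_0}{\theta_0}>0$ if $p$ is odd. Then there is $C=C(p,\ell,\varepsilon)$ such that
\[
\Pr\Big(\max_{t\le Cn}|\ip{x_t}{\theta_0}|\ge1-\varepsilon\Big)\xrightarrow{n\to\infty}1 .
\]
\end{theorem}

For odd $p$ the conditioning event has probability $1/2$, and the same restriction is made in \cite{BGJ20}.

Consider the chain of Theorem~\ref{easy}, which targets the posterior, at lower signal strengths. If $n^\eta\le\lambda\le n^{(p-2)/2-\eta}$, Theorem~\ref{hard} applies with $L=n^a$ and $a=\min\{\eta/(p+40),1/100\}$. The correlation then stays below $n^{a-1/2}$ for $\exp(n^a)$ iterations. Taking $L$ to be a multiple of $\log n$ rules out recovery in polynomial time whenever $(\log n)^{31}\le\lambda\le n^{(p-2)/2}(\log n)^{-p-41}$. We have not optimised the powers of $L$.

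\begin{remark}[On the initialisation]
Apply Theorem~\ref{hard} with $x_0$ uniform and use Markov's inequality. With overwhelming probability over the data, all but a fraction $e^{-cL^2/3}$ of the starting points are bad. The theorem also extends, with a smaller $c$, to every \emph{data-dependent} initial law whose density with respect to the prior is at most $e^L$. So it does not help to start from the best of $e^L$ prior draws, or to restart $e^L$ times.
\end{remark}

\begin{remark}[On the step-size condition]
The condition in \cite{BMNW23} is an upper bound on the steps, which stops the chain from jumping over a barrier. Ours is a lower bound, and it is used in an essential way. We show that the chain accepts at most of order $nL^{28}$ of its first $e^L$ proposals. A scheme that shrinks its steps without limit in order to maintain a fixed acceptance rate would eventually violate Assumption~\ref{ass}. Its behaviour from then on remains open.
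\end{remark}

\subsection{Implications for common MCMC methods}\label{common}

\subsubsection{Gaussian random walk proposals}

A common way to propose a move on the sphere is to add Gaussian noise and normalise.

\begin{corollary}\label{rw}
Theorem~\ref{hard} remains true if $y_t$ is the direction of $x_{t-1}+s_t\xi_t$, where the $\xi_t$ are i.i.d.\ $\mathcal N(0,I_n/n)$ and $s_t\ge2/(L\sqrt n)$ is chosen as in Assumption~\ref{ass}\,ii).
\end{corollary}

\subsubsection{Preconditioned Crank--Nicolson with a Gaussian prior}

Let $\theta_0$ be drawn from the prior $\mathcal N(0,I_n/n)$, and consider the non-linear white noise regression model
\[
Y=\sqrt N\,\mathcal G(\theta_0)+Z,\qquad \mathcal G(\theta)=(\theta/|\theta|)^{\otimes p},
\]
where $N$ plays the role of the sample size. Up to a constant, the log-likelihood is $\ell_N(\theta)=\sqrt N\ip{Y}{\mathcal G(\theta)}$. The pCN algorithm \cite{CRSW13} with parameter $\delta\in(0,1]$ proposes $\vartheta'=\sqrt{1-\delta}\,\vartheta+\sqrt\delta\,\xi$, with $\xi$ drawn from the prior. It accepts with probability $\min\{1,e^{\ell_N(\vartheta')-\ell_N(\vartheta)}\}$.

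\begin{corollary}\label{pcn}
For $p\ge3$ and $\eta>0$ there is $c>0$ such that the following holds for large $n$. Let $n^{1+\eta}\le N\le n^{p-1-\eta}$ and $\delta\in[n^{-1-c},1]$, and start pCN from an independent draw of the prior. Then, with probability at least $1-\exp(-n^c)$,
\[
|\ip{\vartheta_t}{\theta_0}|\le n^{-1/4}|\vartheta_t|\,|\theta_0|\qquad\text{for all }t\le\exp(n^c).
\]
\end{corollary}

Spectral methods recover the direction of $\theta_0$ once $N\gg n^{p/2}$. So pCN can fail from a typical prior draw in a tractable problem whose dimension is an arbitrarily small power of the sample size.

\section{Proofs of the main theorems}

Section~\ref{s:land} shows that a chain at positive energy cannot move near a critical point. Section~\ref{s:flow} contains the main estimate, on how proposals transform under the gradient flow. We use it in Section~\ref{s:count} to count accepted moves, and again in Section~\ref{s:hard} to remove the signal. Theorem~\ref{easy} and the corollaries are proved in Sections~\ref{s:easy} and~\ref{s:cor}.

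The law of $(\theta_0,Z)$ and the algorithm are rotation invariant, so we may assume that $x_0$ is uniform. In Sections~\ref{s:land}--\ref{s:hard}, $n$ is large, $T=\lfloor e^L\rfloor$, and $C,c>0$ depend only on $p$. All step sizes satisfy $\sigma\ge1/(L\sqrt n)$, all inverse temperatures are at least $L^{30}$, and we write $q=q_\kappa$. A quantity is \emph{negligible} if it is at most $e^{-cL^2}$. Since $L\ge\log n$, this property is preserved under square roots and under multiplication by fixed powers of $n$ and $T$.

\subsection{The landscape and the proposals}\label{s:land}

A proposal from $x$ can be written as $y=x\cos\phi+w\sin\phi$, where $w$ is a uniform unit vector in $x^\perp$ independent of the angle $\phi$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{land}
There is an event $\mathcal E$, depending only on $Z$ and of probability at least $1-e^{-cn}$, on which the following hold.

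\textbf{i)} The polynomial $h$ and all its derivatives are bounded by $C$ in operator norm on the unit ball.

\textbf{ii)} For all $x\in\Sp$ and all $\phi$,
\[
\big|\E_w\,h(x\cos\phi+w\sin\phi)-h(x)\cos^p\phi\big|\le Cn^{-1/2}\sin^2\phi .
\]
\end{lemma}

\begin{lemma}\label{conc}
Let $y\sim q(x,\cdot)$.

\textbf{i)} We have $\Pr(|y-x|>2\sigma)\le e^{-cn}$, $\E\sin^2\phi\ge c\sigma^2$ and $\E(1-\cos\phi)\le C\sigma^2$.

\textbf{ii)} If $\varphi\in C^1(\Sp)$ satisfies $|\nabla\varphi(z)|\le\Lambda(1+|z-x|/\sigma)$ for all $z\in\Sp$, then
\[
|\varphi(y)-\E\varphi(y)|\le\Lambda\sigma L/\sqrt n
\]
except with negligible probability.
\end{lemma}

From now on we work on $\mathcal E$. Put $g=|\nabla h|$, which is a $C$-Lipschitz function, and $\gamma_0=L^{-8}$.

\begin{definition}
A pair $(x,\kappa)$ is \emph{$\gamma$-regular} if $g(x)\ge\gamma$ and $q(x,\{g<\gamma\})\le e^{-L^2}$. It is \emph{frozen} if $h(x)\ge L^{-5}$ and it is not $\gamma_0$-regular.
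\end{definition}

\begin{lemma}\label{frozen}
If $(x,\kappa)$ is frozen and $y\sim q(x,\cdot)$, then $h(y)\le h(x)-L^{-8}/n$ except with negligible probability.
\end{lemma}

\begin{proof}
Since $\cos^p\phi\le1-\sin^2\phi$, Lemmas~\ref{land} and~\ref{conc} give
\[
\E h(y)\le h(x)-(h(x)-Cn^{-1/2})\,\E\sin^2\phi\le h(x)-cL^{-5}\sigma^2 .
\]
As $\sigma^2\ge L^{-2}/n$, it suffices to show that $|h(y)-\E h(y)|\le CL^{-6}\sigma^2$ except with negligible probability. If $\sigma\ge L^7/\sqrt n$, this follows from Lemma~\ref{conc}\,ii) with $\Lambda=C$.

Otherwise $\sigma\le\gamma_0$. The pair is not $\gamma_0$-regular, so by Lemma~\ref{conc}\,i) some point within distance $2\sigma$ of $x$ has $g<\gamma_0$. Hence $g(z)\le C\gamma_0(1+|z-x|/\sigma)$ for all $z$. Lemma~\ref{conc}\,ii) now bounds the deviation by $C\gamma_0\sigma L/\sqrt n\le CL^{-6}\sigma^2$.
\end{proof}

\subsection{Transport of proposals along the gradient flow}\label{s:flow}

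Fix a smooth function $\psi$ on $[0,\infty)$ with $\psi(z)=1/z$ for $z\ge1/16$. The map $\Theta(\xi)=\psi(|\xi|^2)\xi$ on $\R^n$ and its first two derivatives are bounded by absolute constants. For $\gamma\in\{1,\gamma_0\}$ define the tangent vector field
\[
b=b_\gamma=\gamma^{-1}\Theta(\nabla h/\gamma).
\]
Then $|b|\le C/\gamma$, and
\begin{equation}\label{unit}
\ip{\nabla h}{b}=1\qquad\text{on }\{g\ge\gamma/4\}.
\end{equation}
Since $\nabla h$ is a polynomial map, $b$ extends to the unit ball, where $b$, $Db$ and $D^2b$ are bounded by $B=C\gamma^{-3}$. From $\dv b(y)=\operatorname{tr}((I-yy^\top)Db(y))$ we get $|\dv b|\le nB$ and $|\nabla\dv b|\le CnB$. Let $\Phi_s$ be the flow of $b$, let $J_s$ be its Jacobian determinant, and put $\varrho=\sigma/\sqrt n$.

\begin{lemma}\label{transport}
For each $(x,\kappa)$ there is a set $G_0\subset\Sp$, whose complement has negligible $q(x,\cdot)$-measure, with the following property. If $\operatorname{dist}(y,G_0)\le\varrho$ and $|s|,|s'|\le\varrho/B$, then
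\[
\Big|\log\frac{q(\Phi_sx,\Phi_{s'}y)\,J_{s'}(y)}{q(x,y)}\Big|\le CBL\sqrt n\,\Big(|s|+\frac{|s'-s|}{\sigma}\Big).
\]
\end{lemma}

\begin{proof}
Define
\begin{align*}
D_1(x,y)&=\kappa\ip{x}{b(y)}+\dv b(y),\\
D_2(x,y)&=D_1(x,y)+\kappa\ip{b(x)}{y}=\dv b(y)-\kappa\ip{y-x}{b(y)-b(x)},
\end{align*}
where the last equality holds because $b$ is tangent. Both have mean zero for $y\sim q(x,\cdot)$. Indeed, $qD_1=\dv_y(qb)$, and $\E y$ is parallel to $x$.

Recall that $n+\kappa=n/\sigma^2$. The gradients of $D_1$ and $D_2$, in either variable, are therefore bounded by
\[
\frac{CBn}{\sigma^2}\qquad\text{and}\qquad CB(\kappa|y-x|+n)\le\frac{CBn}{\sigma}\Big(1+\frac{|y-x|}{\sigma}\Big)
\]
respectively. By Lemma~\ref{conc}, the set $G_0$ of all $y$ with
\begin{equation}\label{Dbounds}
|y-x|\le2\sigma,\qquad|D_1(x,y)|\le CBL\sqrt n/\sigma,\qquad|D_2(x,y)|\le CBL\sqrt n
\end{equation}
has negligible complement. The same gradient bounds show that \eqref{Dbounds} persists, with larger constants, when $x$ and $y$ are moved by at most $2\varrho$.

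Now move from $(x,y)$ to $(\Phi_sx,\Phi_sy)$ by letting both points flow, and then to $(\Phi_sx,\Phi_{s'}y)$ by letting only the second point flow. By Liouville's formula, the logarithm in the statement has derivative $D_2$ along the first path and $D_1$ along the second. Integrating gives the claim.
\end{proof}

\subsection{Bounds for the number of accepted moves}\label{s:count}

We first truncate the signal. Put $r=L/\sqrt n$. Choose $\chi\in C^1(\R)$ with $\chi(z)=z^p$ for $|z|\le2r$, $|\chi|\le Cr^p$ and $|\chi'|\le Cr^{p-1}$. Let
\[
v=\lambda\chi(m),\qquad f=h+v .
\]
The hypothesis on $\lambda$ gives
\begin{equation}\label{vb}
\|v\|_\infty\le CL^{-40}/n,\qquad\|\nabla v\|_\infty\le\lambda\|\chi'\|_\infty\le CL^{-41}/\sqrt n .
\end{equation}
Suppose $|m(x)|\le r$ and $y\sim q(x,\cdot)$. Since $\E m(y)=m(x)\E\cos\phi$, Lemma~\ref{conc} shows that
\begin{equation}\label{mstep}
|m(y)|\le2r\qquad\text{and}\qquad|m(y)-m(x)|\le C\sigma r
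\end{equation}
except with negligible probability. Outside a negligible event, the chains with energies $F$ and $f$ therefore agree until time $T$ or until they have left $\{|m|\le r\}$. So it suffices to prove Theorem~\ref{hard} for the chain with energy $f$, which we denote by $(x_t)$ until the end of Section~\ref{s:hard}.

Put $u_\gamma=\gamma^3/(L^3n)$, so that $\beta nu_\gamma\ge L^3$ for $\gamma\in\{1,\gamma_0\}$.

\begin{lemma}\label{gain}
Let $a$ be the probability that the chain accepts a proposal made from $(x,\kappa)$. If the pair is frozen, then $a$ is negligible. If it is $\gamma$-regular with $\gamma\in\{1,\gamma_0\}$, then
\[
q\big(x,\{f\ge f(x)+u_\gamma/4\}\big)\ge a/2-e^{-cL^2}.
\]
\end{lemma}

\begin{proof}
For a frozen pair, Lemma~\ref{frozen} and \eqref{vb} give $f(y)\le f(x)-L^{-8}/(2n)$ outside a negligible set. Such a proposal is accepted with probability at most $\exp(-L^{22}/2)$.

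For a $\gamma$-regular pair write $u=u_\gamma$, and let $G_0$ be given by Lemma~\ref{transport} for $b=b_\gamma$. Proposals with $f(y)<f(x)-u/4$ are accepted with negligible probability. Hence
\[
S=G_0\cap\{g\ge\gamma\}\cap\{f\ge f(x)-u/4\}
\]
satisfies $q(x,S)\ge a-e^{-cL^2}$. The flow started in $S$ remains in $\{g\ge\gamma/2\}$ up to time $u$, and there $\ip{\nabla f}{b}\ge1/2$ by \eqref{unit} and \eqref{vb}. Thus $f\ge f(x)+u/4$ on $\Phi_u(S)$. Since $u\le\varrho/B$, Lemma~\ref{transport} with $s=0$ and $s'=u$ gives
\[
q(x,\Phi_u(S))=\int_Sq(x,\Phi_uy)J_u(y)\,dy\ge e^{-C/L}q(x,S).\qedhere
\]
\end{proof}

Let $a_t$ be the conditional probability of acceptance at step $t$, given the data, the seed and the past. We call step $t$ regular or frozen if the pair $(x_{t-1},\kappa_t)$ is.

\begin{proposition}\label{budget}
Outside a negligible event, every step $t\le T$ is $\gamma_0$-regular or frozen, and $\sum_{t\le T}a_t\le nL^{28}$.
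\end{proposition}

\begin{proof}
\textbf{Step 1: an energy balance.} Fix $\gamma\in\{1,\gamma_0\}$, $u=u_\gamma$ and a stopping time $t_0$. For the steps in $(t_0,t]$, let $K$ be the number of acceptances, $A$ the sum of the $a_s$, and $K_+$ the number of steps that increase $f$ by at least $u/4$. We claim that, outside a negligible event,
\begin{equation}\label{balance}
K+A\le C\,\frac{f(x_t)-f(x_{t_0})}{u}+CL^2
\end{equation}
for all $t\le T$ such that every step in $(t_0,t]$ is $\gamma$-regular or frozen.

If $I_s$ are adapted indicators with conditional means $p_s$, then
\[
\exp\Big(\sum I_s-(e-1)\sum p_s\Big)\qquad\text{and}\qquad\exp\Big((1-e^{-1})\sum p_s-\sum I_s\Big)
\]
are supermartingales. With probability at least $1-2e^{-L^2}$, neither ever exceeds $e^{L^2}$. We apply the first to the acceptances and the second to the steps counted by $K_+$. With Lemma~\ref{gain} this gives $K\le2A+L^2$ and $A/2-1\le2K_++2L^2$. Hence $K+A\le C(K_++L^2)$.

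A proposal that lowers $f$ by more than $u/L$ is accepted with probability at most $e^{-L^2}$, so we may assume that none is accepted up to time $T$. Then
\[
f(x_t)-f(x_{t_0})\ge u\,(K_+/4-K/L)\ge u\,(K_+/8-CL),
\]
and \eqref{balance} follows.

\textbf{Step 2: the first acceptances.} Let $K_0=\lceil nL^{-3/2}\rceil$, and let $t_1$ be the minimum of $T$ and the time of the $K_0$-th acceptance. We show that all steps up to $t_1$ are $1$-regular, outside a negligible event. In this step we do not condition on $Z$.

For fixed $x$, the variable $ng(x)^2/p$ is $\chi^2_{n-1}$-distributed, so $\Pr(g(x)<1)\le e^{-cn}$. By Fubini's theorem and Markov's inequality, a fixed pair $(x,\kappa)$ fails to be $1$-regular with probability at most $2e^{L^2-cn}$.

Generate each proposal as a function of $(x_{t-1},\kappa_t)$ and a fresh uniform variable. Condition on these variables, on $x_0$ and on the seed, all of which are independent of $Z$. Then $(x_{t-1},\kappa_t)$ is a deterministic function of $t$ and of the set of earlier acceptance times. For $t\le t_1$ it therefore belongs to a fixed list of at most $T(T+1)^{K_0}\le\exp(Cn/\sqrt L)$ pairs. A union bound proves the assertion.

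\textbf{Step 3: the remaining time.} Suppose $t_1<T$. By \eqref{balance} with $t_0=0$ and $\gamma=1$,
\[
f(x_{t_1})-f(x_0)\ge cu_1K_0\ge cL^{-9/2}.
\]
Since $h(x_0)\sim\mathcal N(0,1/n)$, we may assume $|h(x_0)|\le L/\sqrt n$. With \eqref{vb} we obtain $h(x_{t_1})\ge2L^{-5}$.

We show by induction that $h(x_t)\ge L^{-5}$ for $t_1\le t\le T$. If this holds before time $t$, then every step in $(t_1,t]$ is $\gamma_0$-regular or frozen, by definition. So \eqref{balance} with $t_0=t_1$ and $\gamma=\gamma_0$ gives $f(x_t)\ge f(x_{t_1})-CL^2u_{\gamma_0}$, and hence $h(x_t)\ge L^{-5}$.

Thus all steps up to $T$ are $\gamma_0$-regular or frozen. Finally, $|f|\le C$, so \eqref{balance} with $t_0=0$ and $\gamma=\gamma_0$ gives $\sum_{t\le T}a_t\le CnL^{27}$.
\end{proof}

\subsection{Proof of Theorem~\ref{hard}}\label{s:hard}

\subsubsection{Removing the signal}

Take $b=b_{\gamma_0}$, so that $B=CL^{24}$, and define
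\[
\Psi(y)=\Phi_{v(y)}(y).
\]
By \eqref{vb} and \eqref{unit},
\begin{equation}\label{conj}
|\Psi y-y|\le L^{-31}/n\quad\text{for all }y,\qquad h(\Psi y)=f(y)\quad\text{if }g(y)\ge\gamma_0/2 .
\end{equation}
Since $b(\Phi_sy)=D\Phi_s(y)b(y)$, the chain rule gives
\begin{equation}\label{jac}
\det D\Psi(y)=J_{v(y)}(y)\,\big(1+\ip{\nabla v(y)}{b(y)}\big).
\end{equation}
Here $|\log J_{v(y)}(y)|\le nB\|v\|_\infty\le CL^{-16}$ and $|\ip{\nabla v}{b}|\le CL^{-33}/\sqrt n$, so $\det D\Psi\in[1/2,2]$. A local diffeomorphism of the compact, simply connected manifold $\Sp$ is bijective. Hence $\Psi$ is a diffeomorphism.

Let $(\tilde x_t)$ be the Metropolis chain with the pure noise energy $h$, started at $\Psi x_0$ and using the same rule for $(\kappa_t,\beta_t)$. Put $z_t=\Psi^{-1}\tilde x_t$. The chain $(z_t)$ starts at $x_0$, proposes from
\[
\tilde q(x,y)=q(\Psi x,\Psi y)\det D\Psi(y),
\]
and accepts according to the energy $h\circ\Psi$.

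The \emph{outcome} of a step is the proposed point if it is accepted, and the symbol `reject' otherwise. In particular, outcomes do not record rejected proposals. For given $(x,\kappa,\beta)$, let $P$ and $\tilde P$ be the laws of the outcome for the chains $(x_t)$ and $(z_t)$, and let $a$ be the acceptance probability under $P$.

\begin{lemma}\label{onestep}
Suppose that $|m(x)|\le r$ and that $(x,\kappa)$ is $\gamma_0$-regular or frozen. Then there is a law $\hat P$, at negligible total variation distance from $\tilde P$, such that
\[
\int(dP/d\hat P)^2\,d\hat P\le1+CL^{-30}a/n .
\]
\end{lemma}

\begin{proof}
The planar rotation that takes $x$ to $\Psi x$ maps $q(x,\cdot)$ to $q(\Psi x,\cdot)$, and moves no point of $\Sp$ by more than $|\Psi x-x|$. So we can couple $y\sim q(x,\cdot)$ and $\tilde y\sim\tilde q(x,\cdot)$ in such a way that
\begin{equation}\label{couple}
|y-\tilde y|\le2L^{-31}/n\le\varrho .
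\end{equation}

If the pair is frozen, then Lemma~\ref{frozen}, \eqref{conj} and \eqref{couple} give $h(\Psi\tilde y)\le h(\Psi x)-L^{-8}/(2n)$ except with negligible probability. Both chains then accept with negligible probability, and we take $\hat P=P$.

Now let the pair be $\gamma_0$-regular. Let $G$ be the $\varrho$-neighbourhood of the set of $y\in G_0$ that satisfy $g(y)\ge\gamma_0$ and \eqref{mstep}. By \eqref{couple}, the complement of $G$ is negligible under both $q(x,\cdot)$ and $\tilde q(x,\cdot)$. For $y\in G$ we have $g(y)\ge\gamma_0/2$. By \eqref{conj}, the two chains therefore accept $y$ with the \emph{same} probability. Moreover, for $y\in G$,
\[
|v(y)-v(x)|\le\lambda\|\chi'\|_\infty\,C\sigma r\le CL^{-40}\sigma/n .
\]
Since $\|v\|_\infty\le\varrho/B$, we may apply Lemma~\ref{transport} with $s=v(x)$ and $s'=v(y)$. Together with \eqref{jac} it gives
\[
\big|\log(\tilde q(x,y)/q(x,y))\big|\le\epsilon:=CL^{-15}/\sqrt n,\qquad y\in G .
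\]

Let $\hat q$ be the probability density proportional to $\tilde q1_G+q1_{G^c}$. It is at negligible distance from $\tilde q$, and $|\log(\hat q/q)|\le2\epsilon$ everywhere. Define $\hat P$ by proposing from $\hat q$ and accepting according to $f$. Then $\hat P$ is at negligible distance from $\tilde P$.

It remains to bound $\int(dP/d\hat P-1)^2d\hat P$. Accepted points contribute at most $C\epsilon^2a$. The acceptance probability $\hat a$ of $\hat P$ satisfies $|a-\hat a|\le C\epsilon\min\{a,1-a\}$ and $1-\hat a\ge(1-a)/2$. So the symbol `reject' also contributes at most $C\epsilon^2a$.
\end{proof}

\subsubsection{Comparison of the trajectories}

Condition on $Z\in\mathcal E$, $\theta_0$, $x_0$ and the seed. A sequence of outcomes then determines the states, the parameters $(\kappa_t,\beta_t)$ and the numbers $a_t$. Call step $t$ \emph{good} if
\begin{itemize}
\item for all $s\le t$, we have $|m(x_{s-1})|\le r$ and step $s$ is $\gamma_0$-regular or frozen;
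\item $\sum_{s\le t}a_s\le nL^{28}$.
\end{itemize}
Whether step $t$ is good depends only on earlier outcomes. Let $E$ be the event that, for some $0\le t\le T$, the steps $1,\dots,t$ are good and $|m(x_t)|>r$. By Proposition~\ref{budget}, it suffices to show that $E$ has negligible probability.

Let $\mathbf P$ and $\tilde{\mathbf P}$ be the laws of the first $T$ outcomes of $(x_t)$ and $(z_t)$. Let $\hat{\mathbf P}$ be the law that uses the kernel $\hat P$ of Lemma~\ref{onestep} at good steps, and $P$ at all other steps. Put $c_t=CL^{-30}a_t/n$ at good steps and $c_t=0$ otherwise, so that $\sum_tc_t\le CL^{-2}\le1$. Under $\hat{\mathbf P}$, the squared likelihood ratio of the first $t$ outcomes, divided by $\prod_{s\le t}(1+c_s)$, is a supermartingale. Hence $\int(d\mathbf P/d\hat{\mathbf P})^2d\hat{\mathbf P}\le e$. We use the Cauchy--Schwarz inequality, and then couple $\hat{\mathbf P}$ with $\tilde{\mathbf P}$ along the good steps, to get
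\begin{equation}\label{final}
\mathbf P(E)^2\le e\,\hat{\mathbf P}(E)\le e\big(\tilde{\mathbf P}(E)+Te^{-cL^2}\big).
\end{equation}

For the chain $(z_t)$, the event $E$ implies $\max_{t\le T}|m(\tilde x_t)|>r/2$, by \eqref{conj}. When $x_0$ is uniform, $\tilde x_0=\Psi x_0$ has density at most $2$ with respect to the uniform law. The average of $\tilde{\mathbf P}(E)$ over $x_0$ is therefore at most twice the probability that the pure noise chain, started from the uniform law, visits $\{|m|>r/2\}$ by time $T$. That chain is independent of $\theta_0$, and $\Pr(|\ip{x}{\theta_0}|>r/2)\le2e^{-L^2/8}$ for each fixed $x$. So the average of $\tilde{\mathbf P}(E)$ over $x_0$ and $\theta_0$ is at most $4(T+1)e^{-L^2/8}$. Averaging \eqref{final} and applying Jensen's inequality completes the proof.\qed

\subsection{Proof of Theorem~\ref{easy}}\label{s:easy}

Constants may now depend on $\ell,\eta,\varepsilon$. We write $\tO(\cdot)$ for a bound that holds up to a power of $\log n$ and, for random quantities, outside an event of super-polynomially small probability. We work on $\mathcal E$. If $p$ is even we may replace $\theta_0$ by $-\theta_0$. So with probability tending to one,
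\[
m(x_0)\ge4m_*,\qquad m_*:=n^{-1/2}/\log n,\qquad g(x_0)\ge1 .
\]

\subsubsection{The drift of an observable}

Call a polynomial on $\R^n$ \emph{tame} if its degree, and the operator norms of all its derivatives on the unit ball, are bounded independently of $n$. The functions $h$ and $m$ are tame. In terms of Euclidean derivatives $\partial$,
\[
\ip{\nabla h}{\nabla\varphi}=\ip{\partial h}{\partial\varphi}-\ip{x}{\partial h}\ip{x}{\partial\varphi},\qquad
\Delta\varphi=\operatorname{tr}\partial^2\varphi-\partial^2\varphi(x,x)-(n-1)\ip{x}{\partial\varphi}.
\]
So tameness is preserved by the operators
\[
\mathcal A\varphi=\ip{\nabla h}{\nabla\varphi},\qquad\mathcal B\varphi=\frac{\ell^2}{2n}\Delta\varphi .
\]

Write the direction of a proposal as $w=\xi/|\xi|$, with $\xi$ standard Gaussian in $x^\perp$. Its angle is $\phi=\ell n^{-1/2}(1+\tO(n^{-1/2}))$, see Appendix~\ref{app:vmf}. For tame $\varphi$, concentration on the sphere gives $\nabla^2\varphi(w,w)=\Delta\varphi/n+\tO(n^{-1/2})$. Taylor expansion along the geodesic then yields
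\begin{equation}\label{taylor}
n(\varphi(y)-\varphi(x))=\ell\ip{\nabla\varphi}{\xi}+\mathcal B\varphi+\tO(n^{-1/2}).
\end{equation}
In particular, a tame function changes by $\tO(1/n)$ in one step.

Put $\zeta=p\lambda m^{p-1}$, so that $\nabla F=\nabla h+\zeta\nabla m$. Suppose that at the current point
\begin{equation}\label{nondeg}
m\ge m_*\qquad\text{and}\qquad|\nabla F|\ge c(1+\zeta).
\end{equation}
Then $|m(y)-m(x)|/m(x)=\tO(n^{-1/2})$, and \eqref{taylor} applied to $h$ and $m$ gives
\[
n(F(y)-F(x))=\ell\ip{\nabla F}{\xi}+\mathcal Bh+\zeta\mathcal Bm+(1+\zeta)\,\tO(n^{-1/2}).
\]
The proposal is accepted when the left side is at least $\beta^{-1}\log U$, with $U$ uniform on $[0,1]$. This level is $\tO(n^{-1/2})$, because $\beta\ge n^{1/2}$. So, up to an event of probability $\tO(n^{-1/2})$, acceptance is the event
\[
\frac{\ip{\nabla F}{\xi}}{|\nabla F|}\ge\tau,\qquad\text{where }\ \tau=-\frac{\mathcal Bh+\zeta\mathcal Bm}{\ell|\nabla F|}=O(1).
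\]
Let $\mathsf p$ and $\mathsf Q$ be the density and the upper tail of $\mathcal N(0,1)$. Under \eqref{nondeg} we obtain, for tame $\varphi$,
\begin{equation}\label{drift}
n\,\E[\varphi(x_{t+1})-\varphi(x_t)\mid x_t]=\frac{\ell\,\mathsf p(\tau)}{|\nabla F|}\big(\mathcal A\varphi+\zeta\ip{\nabla m}{\nabla\varphi}\big)+\mathsf Q(\tau)\mathcal B\varphi+\tO(n^{-1/2}).
\end{equation}
By Azuma's inequality applied to truncated increments, the martingale part of $\varphi(x_t)$ is $\tO(\sqrt t/n)$.

\subsubsection{Leaving the equator}

Let $\omega=\min\{\eta/4,1/(8p)\}$ and $t_*=\lfloor n^{1-\omega}\rfloor$. Let $\mathcal W_j$ be the set of functions obtained from $m$ by $j$ applications of $\mathcal A$ or $\mathcal B$, for $j\le k:=\lceil1/\omega\rceil+1$. Each of them is tame and has the form $\ip{\theta_0}{V(x)}$, with $V$ bounded and depending only on $Z$. Each is therefore $\tO(n^{-1/2})$ at $x_0$.

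Up to time $t_*$, tame functions change by $o(1)$. Hence $g^2\ge1/2$, $m=o(1)$ and $\mathcal Am=o(1)$, so that
\[
|\nabla F|^2=g^2+2\zeta\mathcal Am+\zeta^2(1-m^2)\asymp(1+\zeta)^2 .
\]
Thus \eqref{nondeg} holds as long as $m\ge m_*$. Consider times $t\le t_*$ up to and including the first one at which $m<m_*$, and put
\[
\Gamma_t=\frac1n\sum_{s<t}\frac{\ell\,\mathsf p(\tau)\,\zeta}{|\nabla F|}(x_s),\qquad
M_j(t)=\max_{s\le t}\max_{\varphi\in\mathcal W_j}|\varphi(x_s)| .
\]
Summing \eqref{drift} gives, for $j<k$,
\[
M_j(t)\le\tO(n^{-1/2})+C\Gamma_t+Cn^{-\omega}M_{j+1}(t).
\]
Since $M_k\le C$ and $(k-1)\omega\ge1$, it follows that $M_1(t)\le\tO(n^{-1/2})+C\Gamma_t$. Now sum \eqref{drift} for $\varphi=m$, using $|\nabla m|^2=1-o(1)$. We get
\[
m(x_t)=m(x_0)+(1+o(1))\Gamma_t+\tO(n^{-1/2-\omega/2})\ge\mu_t/2,\qquad\mu_t:=m(x_0)+\Gamma_t .
\]
In particular $m$ does not fall below $m_*$ up to time $t_*$.

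Since $\lambda m_*^{p-2}\ge n^\eta/(\log n)^{p-2}$, we have $\zeta(x_t)\ge n^{\eta/2}\mu_t$. Therefore
\[
\mu_{t+1}-\mu_t\ge\frac cn\min\{1,n^{\eta/2}\mu_t\}.
\]
So $\mu_t$ exceeds $n^{-\eta/2}$ within $Cn^{1-\eta/2}\log n\le t_*/2$ steps, and it then grows by at least $c/n$ per step. We conclude that $m(x_{t_*})\ge cn^{-\omega}$.

\subsubsection{Reaching the signal}

While $n^{-2\omega}\le m\le1-\varepsilon$, we have $\zeta\ge n^{1/4}$. Then $|\nabla F|=(1+o(1))\zeta\sqrt{1-m^2}$, and \eqref{nondeg} holds. Since $\Delta m=-(n-1)m$, we have $\tau=\ell m/(2\sqrt{1-m^2})+o(1)$. For $\varphi=m$ the right side of \eqref{drift} thus equals
\[
\ell\sqrt{1-m^2}\,\big(\mathsf p(\tau)-\tau\mathsf Q(\tau)\big)+o(1).
\]
This is at least a constant $c(\ell,\varepsilon)>0$, because $\mathsf p(\tau)-\tau\mathsf Q(\tau)=\int_\tau^\infty\mathsf Q>0$. Over $O(n)$ steps the martingale part is $\tO(n^{-1/2})=o(n^{-\omega})$. Hence $m$ stays above $n^{-2\omega}$ and reaches $1-\varepsilon$ within $Cn$ steps.\qed

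\subsection{Proofs for Section~\ref{common}}\label{s:cor}

Both corollaries use the following observation. Let $X\sim\mathcal N(Rx,s^2I_n/n)$ with $x\in\Sp$. Then the law of $|X|$ does not depend on $x$. Given $|X|$, the direction of $X$ has density $q_\kappa(x,\cdot)$ with $\kappa=nR|X|/s^2$. So we can generate the norm first, from the seed, and the direction afterwards. The step-size condition in Assumption~\ref{ass} reads $\kappa\le n^2L^2-n$. We cap $\kappa$ at this value and check that the cap is unlikely to be reached.

\begin{proof}[Proof of Corollary~\ref{rw}]
Here $R=1$, and $|X|\le1+2s_t$ except with probability $e^{-cn}$. In that case $\kappa_t\le n/s_t^2+2n/s_t\le n^2L^2-n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pcn}]
With $\lambda=\sqrt{N/n}$ we have $\ell_N(\theta)=\lambda nF(\theta/|\theta|)$. The directions of the iterates therefore form a Metropolis chain with $\beta_t=\lambda$ and $\kappa_t=n\sqrt{1-\delta}\,|\vartheta||\vartheta'|/\delta$. The norms are functions of the seed and of the earlier decisions. Take $L=n^a$ with $a=\min\{\eta/(2p+80),1/100\}$, and $c=a/4$. Then the conditions on $\lambda$ and $\beta_t$ hold, and $n\delta\ge L^{-1/4}$.

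With probability at least $1-e^{-L}$, we have $|\vartheta_0|^2\le2$, and in each of the first $T$ steps $|\xi|^2\le2$ and $|\ip{\xi}{\vartheta}|\le L^{2/3}|\vartheta|/\sqrt n$. On this event
\[
|\vartheta'|^2\le(1-\delta/2)|\vartheta|^2+2L^{4/3}/n+2\delta .
\]
By induction, all squared norms are at most $4+4L^{4/3}/(n\delta)\le5L^{19/12}$. Hence $\kappa_t\le5n^2L^{11/6}\le n^2L^2-n$, and Theorem~\ref{hard} gives the result.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{land}}

We use the standard bound \cite{TS14} that a tensor of fixed order $k$ on $\R^n$ with i.i.d.\ $\mathcal N(0,1)$ entries has operator norm at most $C_k\sqrt n$, with probability at least $1-e^{-n}$. Contracting $Z$ along $i$ disjoint pairs of indices gives a tensor with i.i.d.\ $\mathcal N(0,n^i)$ entries. Let $W$ be the symmetrisation of $n^{-1/2}Z$. Then, with probability at least $1-e^{-cn}$, we have $\|W\|_{\rm op}\le C$ and
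\[
\sup_{x\in\Sp}\big|\ip{W}{x^{\otimes(p-2i)}\otimes I^{\otimes i}}\big|\le Cn^{i/2},\qquad0\le i\le p/2 .
\]
The first bound gives part i).

For part ii), expand $h(x\cos\phi+w\sin\phi)$ in powers of $w$. The constant term is $h(x)\cos^p\phi$, and the odd terms have mean zero. For $j\ge1$, the tensor $\E w^{\otimes2j}$ is the symmetrisation of $(I-xx^\top)^{\otimes j}$ times a scalar of size $O(n^{-j})$. So the mean of the term of order $2j$ is at most $Cn^{-j}\max_{i\le j}n^{i/2}\sin^{2j}\phi\le Cn^{-1/2}\sin^2\phi$ in absolute value.\qed

\section{Concentration of von Mises--Fisher proposals}\label{app:vmf}

\begin{proof}[Proof of Lemma~\ref{conc}]
The variable $d=1-\cos\phi=|y-x|^2/2$ has a density proportional to $e^{H}$ on $[0,2]$, where
\[
H(d)=-\kappa d+\nu\log(d(2-d)),\qquad\nu=(n-3)/2 .
\]
We have $H''(d)\le-\nu/d^2$. The mode $d_*\le1$ solves $2\nu(1-d_*)=\kappa d_*(2-d_*)$. Hence
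\begin{equation}\label{mode}
\frac{\nu}{\nu+\kappa}\le d_*\le\frac{2\nu}{2\nu+\kappa},\qquad\text{and so}\qquad\sigma^2/3\le d_*\le\sigma^2 .
\end{equation}
On $I=[d_*/2,3d_*/2]$ we have $H''\le-4\nu/(9d_*^2)$. So at both endpoints of $I$, the function $H$ is at least $\nu/18$ below its maximum. By concavity, $\Pr(d\notin I)\le2e^{-\nu/18}$. On $I$ we have $|y-x|\le2\sigma$ and $\sin^2\phi=d(2-d)\asymp\sigma^2$. This proves part i).

For part ii), condition on $d\in I$. The log-density of $d/\sigma^2$ then has second derivative at most $-cn$. Both this law and the uniform law of $w$ satisfy a log-Sobolev inequality with constant $C/n$. So a $1$-Lipschitz function of $(d/\sigma^2,w)$ deviates from its mean by more than $s$ with probability at most $2e^{-cns^2}$ \cite[Chapter 5]{Led01}. Since $|\partial_dy|=1/\sin\phi$, the map $(d/\sigma^2,w)\mapsto\varphi(y)$ is $C\Lambda\sigma$-Lipschitz. This gives the claim for the conditional law, with half the stated deviation. The oscillation of $\varphi$ is at most $C\Lambda/\sigma$, and $\sigma\ge1/n$. Removing the conditioning thus changes the mean by at most $Ce^{-cn}\Lambda/\sigma\le\Lambda\sigma L/(2\sqrt n)$.
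\end{proof}

For $\kappa=n^2/\ell^2$, the equation for the mode gives $d_*=(1+O(1/n))\,\ell^2/(2n)$. The bound on $H''$ gives $d=d_*(1+\tO(n^{-1/2}))$. This is the estimate for $\phi$ used in Section~\ref{s:easy}.

\end{document}
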